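\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[dvipsnames]{xcolor}
\usepackage{enumerate}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ssyt}{\mathrm{SSYT}}
\newcommand{\pro}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{A classification of homomesies for promotion\\ of semistandard tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom, Pechenik and Saracino proved that the sum of the entries in a centrally symmetric set of boxes of a rectangular semistandard tableau is \emph{homomesic} under promotion: it has the same average on every orbit.

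We extend this theorem to a classification covering all partition shapes. Suppose the bound $k$ on the entries exceeds the number of rows by at least $3$. Then a weighted sum of entries is homomesic if and only if the weights are constant, or the shape is a rectangle and the weights are centrally symmetric. The constant $3$ is best possible. For rectangles and every $k$, we also determine all homomesies of the form $\sum_j F_j(T_{\le j})$, where $T_{\le j}$ is the shape filled by the entries at most $j$ and the functions $F_j$ are arbitrary. These include symmetric pairs of order statistics, which refine the original theorem. The proofs use affine crystal operators and the Littlewood--Richardson rule.
\end{abstract}
\ytableausetup{boxsize=1.1em}

\section{Introduction}

Given a permutation of a finite set $X$, a statistic $\xi:X\to\CC$ is \emph{homomesic} if its average is the same on all orbits, and \emph{$C$-mesic} if this common average is $C$. The notion is due to Propp and Roby \cite{PR}. The homomesic statistics form a vector space, so for any natural linear family of statistics one can ask for the exact subspace of homomesic ones.

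Let $\lambda$ be a partition with $\ell(\lambda)$ rows. We write $\ssyt_k(\lambda)$ for the set of semistandard tableaux of shape $\lambda$ with entries in $[k]=\{1,\dots,k\}$, and we call $k$ the \emph{ceiling}. Homomesy will always refer to the action of promotion $\pro$ on this set. For a weight function $w:\lambda\to\CC$ on the boxes, put
\[
\sigma_w(T)=\sum_{B\in\lambda}w(B)\,T(B).
\]
If $\lambda$ is the rectangle $m\times n$ with $m$ rows and $n$ columns, let $B^*$ be the image of the box $B$ under the half-turn. Settling a conjecture of Propp and Roby, Bloom, Pechenik and Saracino \cite[Theorem~1.1]{BPS} showed that $\sigma_w$ is homomesic when $w$ is the indicator function of a set of boxes invariant under $B\mapsto B^*$. Our first theorem gives the complete answer for all weights and all shapes.

\begin{theorem}\label{thm:entries}
Let $\lambda$ be any nonempty partition and let $k\ge \ell(\lambda)+3$. Then $\sigma_w$ is homomesic on $\ssyt_k(\lambda)$ if and only if
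\begin{enumerate}[(a)]
\item $w$ is constant, or
\item $\lambda$ is a rectangle and $w(B)=w(B^*)$ for every box $B$.
\end{enumerate}
\end{theorem}

For every $\ell\ge3$ there is a shape with $\ell$ rows for which the conclusion fails at $k=\ell+2$ (Example~\ref{ex:sharp}).

Weighted sums of entries belong to a much larger family. Let $T_{\le j}$ be the partition formed by the boxes of $T$ with entry at most $j$. A \emph{shape statistic} is a function
\begin{equation}\label{eq:shape}
f(T)=\sum_{j=1}^{k-1}F_j(T_{\le j}),
\end{equation}
where the $F_j$ are arbitrary complex-valued functions on partitions. For rectangles we classify the homomesies in this whole family, at every ceiling. (If $k\le m$ there is at most one tableau.) Write $\mu^\vee=\{B^*:B\notin\mu\}$ for the complement of $\mu$ in the rectangle, and let $\Lambda_j$ be the set of partitions that occur as $T_{\le j}$.

\begin{theorem}\label{thm:rect}
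Let $k>m$. The statistic \eqref{eq:shape} is homomesic on $\ssyt_k(m\times n)$ if and only if for each $j\in[k-1]$ there are constants $a_j,b_j$ such that
\[
F_j(\mu)+F_{k-j}(\mu^\vee)=a_j+b_j|\mu|\qquad\text{for all }\mu\in\Lambda_j .
\]
\end{theorem}

For the other shapes we prove a rigidity theorem when $F_j$ does not depend on $j$. It says that the homomesies of this form see only the content of a tableau.

\begin{theorem}\label{thm:nonrect}
Let $\lambda$ be a partition of $N$ that is not a rectangle, let $k\ge2\ell(\lambda)+2$, and let $F$ be a function on the partitions contained in $\lambda$. Then $\sum_{j=1}^{k-1}F(T_{\le j})$ is homomesic on $\ssyt_k(\lambda)$ if and only if $F(\mu)=\gamma(|\mu|)$ for a function $\gamma$ such that $\gamma(s)+\gamma(N-s)$ is independent of $s$.
\end{theorem}

Earlier extensions of the theorem of \cite{BPS} supply further homomesies. That paper already treats the full distribution of the entry in a box, as well as linear extensions of cominuscule posets. Pechenik \cite{Pechenik} proved an analogue for the boundary boxes of increasing tableaux under K-promotion. Einstein and Propp \cite{EP} proved homomesy of file sums and of sums over opposite elements for piecewise-linear and birational promotion on a product of two chains. For the latter sums they use the reciprocity theorem of Grinberg and Roby \cite{GR}, and Bernstein, Striker and Vorland \cite{BSV} showed that the piecewise-linear statement is equivalent to the theorem of \cite{BPS}. The ``if'' halves of our theorems are short consequences of classical facts, and for rectangles they can also be read off from this reciprocity together with the file homomesy. Our contribution lies in the ``only if'' halves.

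The closest converse that we know concerns order ideals in a product of two chains. There, file sums and opposite sums generate all homomesic linear combinations of the indicator functions of the elements; see \cite[\S4.1]{PR} and \cite{EP,MR}. Under the dictionary between tableaux and points of the order polytope \cite{EP14}, this accounts for Theorem~\ref{thm:rect} when $n=1$, and when every $F_j$ is linear in the parts of $\mu$. It does not cover $\sigma_w$ unless $w$ is constant along rows. We know of no earlier classification for nonrectangular shapes.

The paper is arranged as follows. Section~\ref{sec:basics} collects the classical facts that we use. Section~\ref{sec:rect} proves Theorem~\ref{thm:rect}, and Section~\ref{sec:entries} applies it to statistics built from entries. Section~\ref{sec:nonrect} proves Theorems~\ref{thm:entries} and~\ref{thm:nonrect}. Section~\ref{sec:small} shows that the bound in Theorem~\ref{thm:entries} is sharp and records what remains open.

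\section{Basic facts about promotion and crystal operators}\label{sec:basics}

We draw tableaux in English notation, and $(i,c)$ is the box in row $i$ and column $c$. The \emph{content} of $T$ is the vector $(\alpha_1,\dots,\alpha_k)$ in which $\alpha_i$ counts the entries equal to $i$. For jeu de taquin and rectification we refer to \cite{Fulton}.

\subsection{Promotion}

To obtain $\pro(T)$, erase the $1$'s of $T$, rectify, subtract $1$ from each entry, and write $k$ in the vacated boxes. This is a permutation of $\ssyt_k(\lambda)$.

\begin{fact}\label{fact:pro}
Let $T\in\ssyt_k(\lambda)$.
\begin{enumerate}[(a)]
\item For $0\le a<b\le k$, rectify the part of $T$ with entries $a+1,\dots,b$ and subtract $a$ from each entry. The result is the part of $\pro^a(T)$ with entries $1,\dots,b-a$.
\item If $\lambda$ is a rectangle, then $\pro^k(T)=T$.
\end{enumerate}
\end{fact}

Part (a) follows by induction on $a$, because restriction to an interval of letters preserves Knuth equivalence. A proof of (b) is in \cite[\S2]{BPS}.

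We write $\av{\xi(T)}$ for the average of $\xi(T)$ as $T$ runs through a given orbit. Clearly $\av{\xi(\pro T)}=\av{\xi(T)}$. Promotion shifts the content cyclically, so $\alpha_1,\dots,\alpha_k$ have equal averages. Hence, on every orbit,
\begin{equation}\label{eq:size}
\av{|T_{\le j}|}=j|\lambda|/k .
\end{equation}

\subsection{Littlewood--Richardson pairs}

The Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}=c^\lambda_{\nu\mu}$ counts the skew tableaux of shape $\lambda/\mu$ that rectify to any one fixed tableau of shape $\nu$ \cite[Chapter~5]{Fulton}. We call $(\mu,\nu)$ an \emph{LR pair} for $\lambda$ if $c^\lambda_{\mu\nu}>0$. In that case $\mu,\nu\subseteq\lambda$ and $|\mu|+|\nu|=|\lambda|$. We write $\mu\cup\nu$ for the partition whose parts are those of $\mu$ together with those of $\nu$.

\begin{fact}\label{fact:LR}\leavevmode
\begin{enumerate}[(a)]
\item If $\lambda$ is a rectangle, then $c^\lambda_{\mu\nu}$ is $1$ for $\nu=\mu^\vee$ and $0$ otherwise.
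\item (Pieri rule.) The pair $((z),\nu)$ is an LR pair for $\lambda$ if and only if $\lambda/\nu$ is a horizontal strip of size $z$.
\item (Clebsch--Gordan rule.) Let $\lambda,\mu,\nu$ have at most two rows, with $|\mu|+|\nu|=|\lambda|$. Then $(\mu,\nu)$ is an LR pair for $\lambda$ if and only if $\lambda_1-\lambda_2$, $\mu_1-\mu_2$ and $\nu_1-\nu_2$ satisfy the weak triangle inequalities.
\item If $(\mu,\nu)$ is an LR pair for $\lambda$ and $(\tilde\mu,\tilde\nu)$ is one for $\tilde\lambda$, then $(\mu\cup\tilde\mu,\nu\cup\tilde\nu)$ is one for $\lambda\cup\tilde\lambda$.
\end{enumerate}
\end{fact}

Parts (a)--(c) are standard cases of the Littlewood--Richardson rule. Part (d) is the transpose of the fact that the triples with nonzero coefficient are closed under addition \cite{Zelevinsky}.

By Fact~\ref{fact:pro}(a), for every tableau $T$ of shape $\lambda$,
\begin{equation}\label{eq:pair}
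\bigl(T_{\le j},\,(\pro^jT)_{\le k-j}\bigr)\ \text{ is an LR pair for }\lambda .
\end{equation}
For rectangles this says
\begin{equation}\label{eq:recip}
(\pro^jT)_{\le k-j}=(T_{\le j})^\vee .
\end{equation}

The Kostka number $K_{\mu\alpha}$ counts the tableaux of shape $\mu$ and content $\alpha$. It does not change if we permute $\alpha$ or delete its zeros. For partitions $\mu,\rho$ of the same size, $K_{\mu\rho}>0$ exactly when $\mu\trianglerighteq\rho$ in dominance order, and $K_{\mu\mu}=1$.

\subsection{Crystal operators}

Fix $i\in[k-1]$. Read the columns of a tableau from left to right, each from bottom to top. Treat each $i+1$ as an opening parenthesis and each $i$ as a closing one, and match parentheses in the usual way. Say there are $p$ matched pairs. The unmatched letters form a word $i^x(i+1)^y$, and we call $(x,y,p)$ the \emph{$i$-signature} of the tableau. If $y>0$, the operator $e_i$ changes the first unmatched $i+1$ into $i$. If $y=0$, it is undefined.

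The following properties are standard; see for example \cite{BS}.

\begin{fact}\label{fact:crystal}\leavevmode
\begin{enumerate}[(a)]
\item The operators $e_i$ are injective and commute with rectification. The part of a tableau with entries $i$ and $i+1$ rectifies to the tableau with rows $i^{x+p}(i+1)^y$ and $(i+1)^p$.
\item If $|i-j|\ge2$, then $e_i$ and $e_j$ commute, and applying one does not affect whether the other is defined.
\item Any two elements of $\ssyt_k(\nu)$ are joined by a sequence of the operators $e_1,\dots,e_{k-1}$ and their inverses.
\end{enumerate}
\end{fact}

Part (a) and the definition of promotion give
\begin{equation}\label{eq:intertwine}
\pro\, e_{i+1}=e_i\,\pro\qquad(1\le i\le k-2).
\end{equation}

\section{Proof of the rectangular case by crystal operators}\label{sec:rect}

Throughout this section the shape is $m\times n$ and $k>m$. A partition in the rectangle belongs to $\Lambda_j$ exactly when each of its $n$ column heights $h$ satisfies
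\[
\max(0,\,j-k+m)\le h\le\min(j,m).
\]
Thus $\Lambda_{k-j}=\{\mu^\vee:\mu\in\Lambda_j\}$. Call row $i$ \emph{active} at level $j$ if $\max(0,j-k+m)<i\le\min(j,m)$. There are $\min(j,k-j,m,k-m)$ active rows. An \emph{edge} of $\Lambda_j$ is a pair $\mu$, $\mu+B$ of its elements that differ by one box $B$. The boxes that occur in edges are exactly those in active rows, and the edges connect $\Lambda_j$.

Let $f$ be as in \eqref{eq:shape}, and put
\[
G_j(\mu)=F_j(\mu)+F_{k-j}(\mu^\vee),
\]
so that $G_{k-j}(\mu^\vee)=G_j(\mu)$. When $e_jT$ is defined, $T_{\le j}$ and $(e_jT)_{\le j}$ form an edge, and we set
\[
\delta_j(T)=G_j\bigl((e_jT)_{\le j}\bigr)-G_j(T_{\le j}).
\]

\begin{lemma}\label{lem:local}
If $f$ is homomesic and $2\le j\le k-2$, then $\delta_j(T)$ depends only on the $j$-signature of $T$.
\end{lemma}

We first deduce the theorem and then return to the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
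By \eqref{eq:recip} we have $\av{F_{k-j}(T_{\le k-j})}=\av{F_{k-j}((T_{\le j})^\vee)}$ on every orbit. Therefore
\begin{equation}\label{eq:double}
2\av{f(T)}=\sum_{j=1}^{k-1}\av{G_j(T_{\le j})}.
\end{equation}
If each $G_j(\mu)$ is an affine function of $|\mu|$, then \eqref{eq:size} shows that $f$ is homomesic.

Conversely, assume that $f$ is homomesic. In Steps 1 and 2 we fix $j$ with $2\le j\le k-2$. We specify tableaux by triples $\kappa\subseteq\mu\subseteq\kappa^+$, where $\kappa\in\Lambda_{j-1}$, $\kappa^+\in\Lambda_{j+1}$, and both $\mu/\kappa$ and $\kappa^+/\mu$ are horizontal strips. Every such triple equals $(T_{\le j-1},T_{\le j},T_{\le j+1})$ for some $T$. The triple determines the $j$-signature of $T$ and the box changed by $e_j$.

\medskip\noindent\emph{Step 1: the increment of $G_j$ along an edge depends only on the column of the added box.}
Let $\mu$, $\mu+B$ be an edge with $B=(i,c)$. The first $c-1$ columns of $\mu$ have height at least $i$, and the others have height at most $i-1$. Form $\kappa$ by removing one box from each of the first $c-1$ columns. Form $\kappa^+$ by adding one box to each of the columns $c,\dots,n$. Both are partitions.

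Since row $i$ is active, the column heights of $\kappa$ are at most $j-1$, and those of $\kappa^+$ lie between $j-k+m+1$ and $m$. The remaining bounds are inherited from $\mu$, so $\kappa\in\Lambda_{j-1}$ and $\kappa^+\in\Lambda_{j+1}$. The signature is $(c-1,n-c+1,0)$, and $e_j$ changes the entry in $B$. By Lemma~\ref{lem:local}, the difference $G_j(\mu+B)-G_j(\mu)$ depends only on $c$. Call it $v(c)$.

\medskip\noindent\emph{Step 2: $v(c)$ is independent of $c$.}
Suppose first that two rows $i$ and $i+1$ are active. Consider the two triples
\[
\kappa=\mu=(n^{i-1},c-1),\quad \kappa^+=(n^i)
\qquad\text{and}\qquad
\kappa=\mu=(n^{i-1},c),\quad \kappa^+=(n^i,1).
\]
They are admissible because $j-k+m+1\le i\le \min(j,m)-1$. Both have signature $(0,n-c+1,0)$. The operator $e_j$ changes box $(i,c)$ in the first and box $(i+1,1)$ in the second. Hence $v(c)=v(1)$.

If only one row is active, then $m=1$ or $m=k-1$. For $m=1$, take $\kappa=\mu=(c-1)$ and $\kappa^+=(c)$, with signature $(0,1,0)$. For $m=k-1$, take
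\[
\kappa=(n^{j-2},c),\qquad \mu=(n^{j-1},c-1),\qquad \kappa^+=(n^j,c-1).
\]
Here column $c$ contains $j+1$ but not $j$, and every other column contains both, so the signature is $(0,1,n-1)$. In either case the triple is admissible because $2\le j\le k-2$. The operator $e_j$ acts in column $c$, and the signature does not involve $c$. So $v$ is constant.

It follows that $G_j(\mu)$ is an affine function of $|\mu|$ for $2\le j\le k-2$.

\medskip\noindent\emph{Step 3: the levels $1$ and $k-1$.}
Put $\varphi(x)=G_1((x))$ for $0\le x\le n$. Since $G_{k-1}(\mu^\vee)=G_1(\mu)$, it suffices to prove that $\varphi$ is affine. By \eqref{eq:recip}, the terms $j=1$ and $j=k-1$ of \eqref{eq:double} are equal. By \eqref{eq:size}, the other terms do not depend on the orbit. Hence
\[
k\av{G_1(T_{\le1})}=\varphi(\alpha_1)+\dots+\varphi(\alpha_k)
\]
has the same value for all contents $\alpha$. Every $\alpha\in\{0,\dots,n\}^k$ with sum $mn$ is a content, because its decreasing rearrangement is dominated by $(n^m)$.

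If $k=2$, then $m=1$ and $\varphi(x)=\varphi(n-x)$, so $\varphi$ is constant. If $k\ge m+2$, compare the contents
\[
(x+1,\,0,\,n-x-1,\,n^{m-1},\,0^{k-m-2})\quad\text{and}\quad(x,\,1,\,n-x-1,\,n^{m-1},\,0^{k-m-2})
\]
for $0\le x<n$. They give $\varphi(x+1)-\varphi(x)=\varphi(1)-\varphi(0)$. If $k=m+1\ge3$, compare instead
\[
(n-x-1,\,n,\,x+1,\,n^{k-3})\quad\text{and}\quad(n-x,\,n-1,\,x+1,\,n^{k-3}).
\]
They give $\varphi(n-x)-\varphi(n-x-1)=\varphi(n)-\varphi(n-1)$. In every case $\varphi$ is affine.
\end{proof}

\begin{example}
Let $m=2$, $n=3$, $k=4$ and $j=2$. In each tableau below, the shaded box is the one changed by $e_2$:
\[
\ytableaushort{2{*(lightgray)3}3,444}\qquad
\ytableaushort{111,2{*(lightgray)3}3}\qquad\qquad
\ytableaushort{1{*(lightgray)3}3,444}\qquad
\ytableaushort{113,{*(lightgray)3}44}
\]
The first two come from Step 1 and have signature $(1,2,0)$. The last two come from Step 2 and have signature $(0,2,0)$. So homomesy forces
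\[
G_2(3,2)-G_2(3,1)=G_2(2)-G_2(1)=G_2(2,1)-G_2(2).
\]
\qed
\end{example}

It remains to prove Lemma~\ref{lem:local}. We use Shimozono's affine crystal structure on rectangular tableaux \cite{Shimozono}. Since $\pro^k$ is the identity, we may define
\[
e_a=\pro^{1-a}\,e_1\,\pro^{a-1}\qquad(a\in\ZZ/k).
\]
By \eqref{eq:intertwine} this agrees with the earlier definition when $a\ne0$. For all $a,t\in\ZZ/k$ we have
\begin{equation}\label{eq:rotate}
\pro^a e_t=e_{t-a}\pro^a .
\end{equation}
If $s-t\notin\{0,\pm1\}$ in $\ZZ/k$, then $e_s$ and $e_t$ satisfy the conclusion of Fact~\ref{fact:crystal}(b). To see this, conjugate by $\pro^a$ for some $a\notin\{s,t\}$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For distinct $a,b\in\ZZ/k$, let $d\in[k-1]$ represent $b-a$, and put
\[
\Phi_{ab}(T)=G_d\bigl((\pro^aT)_{\le d}\bigr).
\]
By \eqref{eq:recip},
\[
\Phi_{ab}(T)=F_d\bigl((\pro^aT)_{\le d}\bigr)+F_{k-d}\bigl((\pro^bT)_{\le k-d}\bigr)=\Phi_{ba}(T).
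\]
Summing over unordered pairs gives
\[
\Phi(T):=\sum_{\{a,b\}}\Phi_{ab}(T)=\sum_{a=0}^{k-1}f(\pro^aT).
\]
Since $f$ is homomesic, $\Phi$ is a constant function.

For $i\in[k-1]\setminus\{d\}$, the operator $e_i$ does not change the set of boxes with entry at most $d$. So \eqref{eq:rotate} shows that
\begin{equation}\label{eq:ends}
\Phi_{ab}(e_tT)=\Phi_{ab}(T)\qquad\text{whenever }t\notin\{a,b\}\text{ and }e_tT\text{ is defined.}
\end{equation}
Note also that $\delta_j(T)=\Phi_{0j}(e_jT)-\Phi_{0j}(T)$.

We claim that
\begin{equation}\label{eq:invariant}
\delta_j(e_tT)=\delta_j(T)\qquad\text{for }t\in\ZZ/k\setminus\{j-1,j,j+1\},
\end{equation}
whenever $e_tT$ and $e_jT$ are defined. In this situation $e_te_jT=e_je_tT$ is also defined. For $t\neq0$ the claim follows from \eqref{eq:ends}. For $t=0$ we use the constancy of $\Phi$:
\[
0=\Phi(e_je_0T)-\Phi(e_0T)-\Phi(e_jT)+\Phi(T).
\]
By \eqref{eq:ends}, a pair $\{a,b\}$ that omits $0$ or omits $j$ contributes nothing to the right side. The one remaining pair $\{0,j\}$ contributes $\delta_j(e_0T)-\delta_j(T)$. This proves \eqref{eq:invariant}.

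Now suppose that $T$ and $T'$ have the same $j$-signature and that $e_jT$ is defined. Let $U=\pro^{j-1}T$ and $U'=\pro^{j-1}T'$. By Facts~\ref{fact:pro}(a) and~\ref{fact:crystal}(a), the tableaux $U$ and $U'$ have their $1$'s and $2$'s in the same boxes. Let $\rho$ be the shape that these boxes fill.

By Fact~\ref{fact:LR}(a), rectification is a bijection from the tableaux of shape $(m\times n)/\rho$ with entries in $\{3,\dots,k\}$ to the tableaux of shape $\rho^\vee$ with entries in that set. Fact~\ref{fact:crystal}(a,c) therefore joins $U$ to $U'$ by the operators $e_3,\dots,e_{k-1}$ and their inverses. By \eqref{eq:rotate}, $T$ is joined to $T'$ by operators $e_t^{\pm1}$ with $t\notin\{j-1,j,j+1\}$. The operator $e_j$ is defined all along this path, so \eqref{eq:invariant} gives $\delta_j(T)=\delta_j(T')$.
\end{proof}

\section{Statistics built from the entries of a rectangle}\label{sec:entries}

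We keep the assumptions of Section~\ref{sec:rect}. We first allow an arbitrary function of the entry in each box. This determines all affine relations among the single-box distributions studied in \cite[\S3]{BPS} that hold on every orbit.

\begin{corollary}\label{cor:entrywise}
For each box $B$ let $g_B:[k]\to\CC$ be any function, and put $u_j(B)=g_B(j+1)-g_B(j)$. Then $\sum_Bg_B(T(B))$ is homomesic if and only if, for each $j\in[k-1]$, the number $u_j(B)-u_{k-j}(B^*)$ is the same for all boxes $B$ in the rows active at level $j$.
\end{corollary}

\begin{proof}
Up to an additive constant, this is the shape statistic with $F_j(\mu)=-\sum_{B\in\mu}u_j(B)$. Along an edge $\mu$, $\mu+B$, the function $G_j$ changes by $u_{k-j}(B^*)-u_j(B)$. Now apply Theorem~\ref{thm:rect}.
\end{proof}

\begin{corollary}\label{cor:linear}
If $k\ge m+2$, then $\sigma_w$ is homomesic on $\ssyt_k(m\times n)$ if and only if $w(B)=w(B^*)$ for all $B$. If $k=m+1$, it is homomesic if and only if $w(B)-w(B^*)$ is constant along each row.
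\end{corollary}

\begin{proof}
Here $u_j=w$ for all $j$. If $k=m+1$, the only row active at level $j$ is row $j$, which gives the second statement. If $k\ge m+2$, then row $1$ is active at level $1$, and rows $i$ and $i+1$ are both active at level $i+1$ for $1\le i<m$. So the condition says that $w(B)-w(B^*)$ is constant on the whole rectangle. This function changes sign under $B\mapsto B^*$, so the constant is zero.
\end{proof}

The easy half of Theorem~\ref{thm:rect} also yields homomesies that are not sums over boxes. For a set $S$ of boxes, let $o_r(T,S)$ be the $r$th smallest entry of $T$ in $S$, counted with multiplicity. Write $S^*=\{B^*:B\in S\}$.

\begin{corollary}\label{cor:order}
For every set $S$ of boxes and every $1\le r\le|S|$, the statistic
\[
o_r(T,S)+o_{|S|+1-r}(T,S^*)
\]
is $(k+1)$-mesic.
\end{corollary}

\begin{proof}
We have $o_r(T,S)=1+\#\{j\in[k-1]:|T_{\le j}\cap S|<r\}$. So the statistic equals $2+\sum_{j=1}^{k-1}F(T_{\le j})$, where $F(\mu)$ counts how many of the two inequalities
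\[
|\mu\cap S|<r,\qquad |\mu\cap S^*|<|S|+1-r
\]
hold. Since $|\mu^\vee\cap S^*|=|S|-|\mu\cap S|$, the first holds for $\mu$ exactly when the second fails for $\mu^\vee$. The same is true with $\mu$ and $\mu^\vee$ exchanged. Thus $F(\mu)+F(\mu^\vee)=2$, and \eqref{eq:double} gives the average $2+(k-1)$.
\end{proof}

Taking $S=S^*$ and summing over $r$ recovers \cite[Theorem~1.1]{BPS}.

\begin{example}
Here is an orbit in $\ssyt_5(2\times3)$:
\[
\ytableaushort{112,345}\longrightarrow\ytableaushort{134,255}\longrightarrow\ytableaushort{123,445}\longrightarrow\ytableaushort{124,335}\longrightarrow\ytableaushort{123,245}\ .
\]
Let $S$ consist of all boxes except $(1,1)$ and $(2,3)$. The smallest entry in $S$ plus the largest takes the values $5,7,6,6,6$, whose average is $6$. \qed
\end{example}

\section{Proof of the nonrectangular case by averaging over contents}\label{sec:nonrect}

For a general shape $\pro^k$ need not be the identity, so the affine operators are not available. Instead we average over all tableaux whose content is a cyclic shift of a given vector. This set is a union of orbits, so we never need to describe an individual orbit.

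Let $F$ be a function on the partitions contained in $\lambda$, and put
\[
f(T)=\sum_{j=1}^{k-1}F(T_{\le j}),\qquad D(\mu,\nu)=F(\mu)+F(\nu)-F(\emptyset)-F(\lambda).
\]

\begin{lemma}\label{lem:pairs}
Let $\lambda$ be any partition and let $k\ge\ell(\lambda)$.
\begin{enumerate}[(a)]
\item If $D$ vanishes on all LR pairs for $\lambda$, then $f$ is homomesic on $\ssyt_k(\lambda)$.
\item If $f$ is homomesic on $\ssyt_k(\lambda)$, then $D(\mu,\nu)=0$ for every LR pair with $\ell(\mu)+\ell(\nu)\le k-2$.
\end{enumerate}
\end{lemma}

As before, we postpone the proof of the lemma until we have derived the theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:entries}]
For rectangles the theorem is contained in Corollary~\ref{cor:linear}. So let $\lambda$ be nonrectangular, with $\ell$ rows, and put $a=\lambda_1$ and $b=\lambda_\ell$. Thus $a>b\ge1$. Let $F(\mu)=\sum_{B\in\mu}w(B)$. Then $\sigma_w(T)=kF(\lambda)-f(T)$. If $w$ is constant, then $\sigma_w$ is homomesic by \eqref{eq:size}.

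Conversely, suppose that $\sigma_w$ is homomesic. Split $\{2,\dots,\ell-1\}$ into two possibly empty sets $A$ and $A'$, and let $\lambda_A$ be the partition with parts $\lambda_t$ for $t\in A$. For $b\le p\le a$ and $0\le q\le b$, Fact~\ref{fact:LR}(b,d) shows that
\[
\mu=\lambda_A\cup(a+b-p-q),\qquad\nu=\lambda_{A'}\cup(p,q)
\]
is an LR pair for $\lambda$. It has $\ell(\mu)+\ell(\nu)\le\ell+1\le k-2$. By Lemma~\ref{lem:pairs}(b), we have $F(\mu)+F(\nu)=F(\lambda)$ for all these pairs.

For $1\le c\le a$, let $x_c$ be the weight of the lowest box in column $c$ of $\lambda_A\cup(a)$. Let $y_c$ be the weight of the lowest box in column $c$ of $\lambda_{A'}\cup(a,b)$. Lowering $p$ by one, when $p>b$, removes from $\nu$ the box defining $y_p$. Lowering $q$ by one, when $q>0$, removes the box defining $y_q$. Either change adds to $\mu$ the box defining $x_{a+b+1-p-q}$. Hence
\begin{align*}
y_p&=x_{a+b+1-p-q}&&(b<p\le a,\ \ 0\le q\le b),\\
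y_q&=x_{a+b+1-p-q}&&(b\le p\le a,\ \ 1\le q\le b).
\end{align*}
In particular $y_p=y_q$ whenever $1\le q\le b<p\le a$. Both ranges are nonempty, so all the $y_c$ have a common value $u_A$. In the first equation, the index $a+b+1-p-q$ takes every value from $1$ to $a$. So all the $x_c$ equal $u_A$ as well.

Column $1$ gives
\[
u_A=w(|A|+1,1)=w(|A'|+2,1).
\]
Column $a$ gives $u_A=u_{A'}$, since the box defining $y_a$ for $A$ is the box defining $x_a$ for $A'$. Therefore
\[
w(|A|+1,1)=u_A=u_{A'}=w(|A|+2,1).
\]
The size $|A|$ can be any of $0,\dots,\ell-2$. So $w$ is constant on the first column, and all the $u_A$ are equal.

Finally, a box $(i,c)$ of $\lambda$ with $i<\ell$ defines $x_c$ for $A=\{2,\dots,i\}$, and a box $(\ell,c)$ defines $y_c$ for $A=\emptyset$. Hence $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonrect}]
Let $\ell=\ell(\lambda)$. Every LR pair has $\ell(\mu)+\ell(\nu)\le2\ell\le k-2$. So by Lemma~\ref{lem:pairs}, $f$ is homomesic exactly when $D$ vanishes on all LR pairs. If $F(\mu)=\gamma(|\mu|)$, this says that $\gamma(s)+\gamma(N-s)$ is constant, because every size $0\le s\le N$ occurs in an LR pair. It remains to show that the vanishing of $D$ forces $F(\mu)$ to depend only on $|\mu|$.

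Consider integer vectors $x=(x_1,\dots,x_\ell)$ with $0\le x_t\le\lambda_t$. Let $x^\downarrow\subseteq\lambda$ denote the decreasing rearrangement of $x$. A \emph{move} transfers one unit from one coordinate to another, respecting the bounds. Any two vectors with the same sum are joined by moves, so it suffices to prove that a move preserves $F(x^\downarrow)$.

Suppose first that the move takes $x$ to $x'$ and involves two rows of different lengths $a>b$. In these two rows, $x$ and $x'$ sort to partitions contained in $(a,b)$. If these partitions are equal, there is nothing to prove. Otherwise they are $(p,q)$ and $(p+1,q-1)$, in some order. Put $r=a-b\ge1$ and $d=p-q$. The partitions
\[
(a-p,\,b-q)^\downarrow\qquad\text{and}\qquad(a-p-1,\,b-q+1)^\downarrow
\]
have row differences $|r-d|$ and $|r-d-2|$. Let $\rho$ be one with the larger difference. Since $r\ge1$,
\[
\max\bigl(|r-d|,\,|r-d-2|\bigr)=\rho_1-\rho_2\le r+d .
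\]
By Fact~\ref{fact:LR}(c), both $((p,q),\rho)$ and $((p+1,q-1),\rho)$ are LR pairs for $(a,b)$. For each other row $t$, adjoin the LR pair $((x_t),(\lambda_t-x_t))$ for $(\lambda_t)$, using Fact~\ref{fact:LR}(d). We obtain a single partition $\nu$ such that both $(x^\downarrow,\nu)$ and $(x'^\downarrow,\nu)$ are LR pairs for $\lambda$. Since $D$ vanishes on both, $F(x^\downarrow)=F(x'^\downarrow)$.

Now consider a move from row $i$ to a row $i'$ of the same length. As $\lambda$ is not a rectangle, some row $t$ has a different length. If $x_t<\lambda_t$, move a unit from $i$ to $t$ and then from $t$ to $i'$. If $x_t=\lambda_t$, move a unit from $t$ to $i'$ and then from $i$ to $t$. This reduces to the previous case.
\end{proof}

We now prove Lemma~\ref{lem:pairs}. The proof fixes the nonzero part of the content and varies the positions of the unused letters. The separation of these two kinds of data is familiar from the deflation of increasing labelings; see for instance \cite{BBCS}.

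\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Subtracting a constant from $F$ affects neither $D$ nor homomesy. So we may assume that $F(\emptyset)+F(\lambda)=0$, and then $D(\mu,\nu)=F(\mu)+F(\nu)$.

(a) By \eqref{eq:pair} we have $\av{F(T_{\le j})}+\av{F(T_{\le k-j})}=0$ on every orbit. Summing over $j$ shows that $f$ is $0$-mesic.

(b) Let $f$ be $C$-mesic. Let $\alpha$ be a vector of $k$ nonnegative integers with sum $|\lambda|$. For $I\subseteq[k]$, let $\alpha_I$ be the subsequence indexed by $I$, and set
\[
M_\alpha(I)=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,F(\mu)\,K_{\mu,\alpha_I}\,K_{\nu,\alpha_{[k]\setminus I}} .
\]
Cutting a tableau after the letter $j$ shows that $M_\alpha([j])$ is the sum of $F(T_{\le j})$ over the tableaux of content $\alpha$. By the symmetry of Kostka numbers, the same sum for the shifted content $(\alpha_{a+1},\dots,\alpha_{a+k})$ is $M_\alpha(\{a+1,\dots,a+j\})$, with indices taken modulo $k$.

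The tableaux whose content is a cyclic shift of $\alpha$ form a union of orbits. Each such content occurs equally often among the $k$ shifts, and each is the content of $K_{\lambda\alpha}$ tableaux. Hence
\[
\sum_IM_\alpha(I)=CkK_{\lambda\alpha},
\]
where $I$ runs over the $k(k-1)$ nonempty proper cyclic intervals of $[k]$. These intervals are closed under complementation, so
\begin{equation}\label{eq:intervals}
\sum_IE_\alpha(I)=2CkK_{\lambda\alpha},
\end{equation}
where
\[
E_\alpha(I)=M_\alpha(I)+M_\alpha([k]\setminus I)=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,D(\mu,\nu)\,K_{\mu,\alpha_I}\,K_{\nu,\alpha_{[k]\setminus I}} .
\]

Fix an LR pair $(\mu^\circ,\nu^\circ)$ with $s=\ell(\mu^\circ)$ and $r=s+\ell(\nu^\circ)\le k-2$. We may assume that both partitions are nonempty, since $D(\emptyset,\lambda)=D(\lambda,\emptyset)=0$. Let $\beta=(\beta_1,\dots,\beta_r)$ list the parts of $\mu^\circ$ followed by those of $\nu^\circ$. For a vector $g=(g_1,\dots,g_r)$ of positive integers with sum $k$, apply \eqref{eq:intervals} to
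\[
\alpha=(\beta_1,0^{g_1-1},\beta_2,0^{g_2-1},\dots,\beta_r,0^{g_r-1}).
\]
The value $E_\alpha(I)$ depends only on the set $J$ of those $t\in[r]$ for which the position of $\beta_t$ lies in $I$. In particular it does not depend on $g$, and we write it as $E(J)$. We have $E(J)=E([r]\setminus J)$ and $E(\emptyset)=0$.

For $1\le p<q\le r$, exactly $g_pg_q$ cyclic intervals $I$ give $J=\{p+1,\dots,q\}$, and the same number give its complement. All other intervals give $J=\emptyset$ or $J=[r]$. So \eqref{eq:intervals} becomes
\[
Q(g):=\sum_{1\le p<q\le r}g_pg_q\,E(\{p+1,\dots,q\})=CkK_{\lambda\beta}.
\]
The right side is independent of $g$.

Because $r\le k-2$, we can choose $g$ with $g_s\ge2$ and $g_r\ge2$. Let $z$ be the vector with $z_s=1$, $z_r=-1$, and zeros elsewhere. Then $g\pm z$ are also positive vectors with sum $k$. Since $Q$ is a quadratic form,
\[
0=Q(g+z)-2Q(g)+Q(g-z)=2Q(z)=-2E(\{s+1,\dots,r\}).
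\]
Thus $E([s])=0$, that is,
\begin{equation}\label{eq:triangular}
\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,D(\mu,\nu)\,K_{\mu\mu^\circ}K_{\nu\nu^\circ}=0 .
\end{equation}

Only LR pairs with $\mu\trianglerighteq\mu^\circ$ and $\nu\trianglerighteq\nu^\circ$ contribute to \eqref{eq:triangular}. Such pairs again satisfy $\ell(\mu)+\ell(\nu)\le k-2$. By downward induction in the product of the two dominance orders, $D$ vanishes on all of them except possibly $(\mu^\circ,\nu^\circ)$. Then \eqref{eq:triangular} reads $c^\lambda_{\mu^\circ\nu^\circ}D(\mu^\circ,\nu^\circ)=0$, which completes the proof.
\end{proof}

\section{Small ceilings}\label{sec:small}

For rectangles, Corollary~\ref{cor:linear} shows that the conclusion of Theorem~\ref{thm:entries} already holds at $k=\ell(\lambda)+2$. For other shapes it can fail there.

\begin{example}\label{ex:sharp}
Let $\ell\ge3$, $\lambda=(2,1^{\ell-1})$ and $k=\ell+2$. Put $w(1,2)=0$ and $w(i,1)=w_i$, where $w_i=w_{\ell+1-i}$, $\sum_iw_i=0$, and the $w_i$ are not all zero. We claim that $\sigma_w$ is $0$-mesic. For instance,
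\[
T(1,1)-2\,T(2,1)+T(3,1)
\]
is $0$-mesic on $\ssyt_5(2,1,1)$.

Suppose first that $T$ has a repeated entry. Then its first column is the set of letters that occur in $T$. Promotion shifts this set cyclically, just as it does for a tableau with one column. By Corollary~\ref{cor:order} for the shape $\ell\times1$, the sum $T(i,1)+T(\ell+1-i,1)$ has average $k+1$. So $\sigma_w$ has average $0$ on these orbits.

A tableau with distinct entries is determined by its one missing letter and by the rank $t\in\{2,\dots,\ell+1\}$ of $T(1,2)$ among its entries. Promotion lowers the missing letter by one modulo $k$. It also lowers $t$ by one modulo $\ell$, except that $t$ is unchanged when the missing letter is $1$. Hence $\pro^k$ lowers $t$ by $\ell+1\equiv1\pmod\ell$, and these $k\ell$ tableaux form a single orbit.

On this orbit, the missing letter and $t$ are independent and uniformly distributed. The entry of rank $r$ has mean $r(k+1)/k$, and the rank of $T(i,1)$ has mean $i+(i-1)/\ell$. So $\av{T(i,1)}$ is an affine function of $i$. The conditions on $w$ give $\sum_iw_i=\sum_iiw_i=0$, and the average of $\sigma_w$ is again $0$. \qed
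\end{example}

\begin{remark}
We have not classified the homomesic $\sigma_w$ for nonrectangular shapes with $k\le\ell(\lambda)+2$. Nor have we classified, for those shapes, the homomesic shape statistics in which $F_j$ varies with $j$. Both of our converse arguments change the content of a tableau, so they do not apply to promotion restricted to standard tableaux. The answer there is different, since for example $T(1,1)$ is constant.
\end{remark}

\end{document}
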